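\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Poi}{Poi}

\title{Sharp limit laws for the large parts of unimodal sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bridges and Bringmann found the limiting joint distribution of the peak and the $t$ largest parts on each side of a random unimodal sequence of size $n$, for $t=o(n^{1/4})$. We determine the exact order of the error for every $t$. The limit law holds if and only if $t=o(n^{1/3})$, and we compute the limiting error in the critical window. The best possible change of normalization extends the range to exactly $t=o(n^{1/2})$. A corrected law describes all of the parts at once, with no restriction on $t$. We also expand the moments of the peak to all orders. Both thresholds hold for strongly unimodal sequences as well, and $o(n^{1/3})$ is also the exact range of Fristedt's theorem for partitions.
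\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the parts of a uniformly random partition of $n$, and put $A:=\frac{\sqrt6}{\pi}$. Erd\H{o}s and Lehner \cite{EL} showed that $\frac{\lambda_1}{A\sqrt n}-\log(A\sqrt n)$ has a Gumbel limit, and Fristedt \cite{F} treated a growing number of parts. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a Poisson process of rate one. In the form given to it by Pittel \cite{P2}, Fristedt's theorem says that
\[
\Delta^{\rm p}_n(t):=\sup_{\bm v\in\R^t}\left|\Pb\left(\frac{\lambda_i}{A\sqrt n}-\log(A\sqrt n)\le v_i\text{ for }i\le t\right)-\Pb\left(-\log\Gamma_i\le v_i\text{ for }i\le t\right)\right|
\]
tends to $0$ if $t=o(n^{1/4})$. For $t=\lfloor n^a\rfloor$ with $a<\frac14$, Pittel \cite{P3} later proved the rate $O(t^2n^{-1/2}\log^3n)$, even in total variation after rounding.

A \emph{unimodal sequence} of size $n$ is a sequence of positive integers
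\[
\cdots\le Y_2^L\le Y_1^L\le\PK\ge Y_1^R\ge Y_2^R\ge\cdots
\]
with sum $n$ and a marked \emph{peak} $\PK$. It is \emph{strongly unimodal} if all the inequalities are strict. Parts that do not exist are set to $0$. We write $\mathbf P_n$ for the uniform measure on unimodal sequences of size $n$ and $\mathbf E_n$ for its expectation, and we put $B:=\frac{\sqrt3}{\pi}$. For $t\ge1$, let $\mathcal F_t$ be the distribution function on $\R^{2t+1}$ of the density
\begin{equation}\label{E:density}
\frac1{2^{2t}}\exp\left(-u_0-\sum_{i=1}^t\left(u_i^L+u_i^R\right)-\frac{e^{-u_t^L}}2-\frac{e^{-u_t^R}}2\right),
\end{equation}
supported on $u_0\ge u_1^j\ge\dots\ge u_t^j$ for $j\in\{L,R\}$. Let $\mathcal F_0(v):=e^{-e^{-v}}$. By a \emph{normalization} we mean a strictly increasing function $g:\N_0\to[-\infty,\infty)$, and we set
\[
\Delta_n(t;g):=\sup_{\bm v}\left|\mathbf P_n\left(g(\PK)\le v_0,\ g(Y_i^j)\le v_i^j\text{ for }i\le t,\ j\in\{L,R\}\right)-\mathcal F_t(\bm v)\right|.
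\]
We abbreviate $\Delta_n(t):=\Delta_n(t;g_0)$, where $g_0(y):=\frac y{B\sqrt n}-\log(2B\sqrt n)$. Bridges and Bringmann proved the following, in which $\gamma$ is Euler's constant.

\begin{theorem}[Theorems 1.3 and 1.4 of \cite{BB}]\label{T:BB}
If $t_n=o(n^{1/4})$, then $\Delta_n(t_n)\to0$. Moreover, $\mathbf E_n(\PK)=B\sqrt n\left(\log(2B\sqrt n)+\gamma\right)+o(\sqrt n)$.
\end{theorem}

They asked for rates of convergence, for a better error term in the mean, and for a description of the mid-range parts. The recent analogue of He and Liu \cite{HL} for odd parts also assumes $t_n=o(n^{1/4})$.

Our main result gives the size of the error for every $t$. Let $\Phi$ be the standard normal distribution function, and define
\[
\Psi(\kappa):=\max_{x\in\R}\left(\Phi(x+\kappa)^2-\Phi(x)^2\right)\qquad(\kappa\ge0).
\]
Throughout, $n$ is sufficiently large and implied constants do not depend on $n$ or $t$.

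\begin{theorem}\label{T:sharp}
For all $t\ge1$, we have
\begin{equation}\label{E:order}
\Delta_n(t)\asymp\min\left\{1,\frac{t^{3/2}+t\log^2n}{\sqrt n}\right\}
\end{equation}
and
\begin{equation}\label{E:profile}
\Delta_n(t)=\Psi\left(\frac{t^{3/2}}{2B\sqrt n}\right)+O\left(\min\left\{t,n^{1/3}\log n\right\}\frac{\log^2n}{\sqrt n}\right).
\end{equation}
In particular, $\Delta_n(t_n)\to0$ if and only if $t_n=o(n^{1/3})$, and $\Delta_n(t_n)\to1$ if and only if $t_n/n^{1/3}\to\infty$.
\end{theorem}

The failure at $n^{1/3}$ comes from the linear normalization. The limit shape of unimodal sequences \cite{B} suggests using
\[
g_1(y):=-\log\left(-2B\sqrt n\log\left(1-e^{-y/(B\sqrt n)}\right)\right)
\]
instead. This choice is optimal up to a constant factor, for all $t$ at once.

\begin{theorem}\label{T:best}
For all $t\ge1$, with the infimum taken over all normalizations, we have
\[
\inf_g\Delta_n(t;g)\asymp\Delta_n(t;g_1)\asymp\min\left\{1,\frac t{\sqrt n}\log^2\left(2+\frac{\sqrt n}t\right)\right\}.
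\]
Thus $\Delta_n(t_n;g_1)\to0$ for $t_n=o(n^{1/2})$, and no normalization gives a larger range.
\end{theorem}

To go beyond $o(n^{1/2})$, we change the law itself. We regard a unimodal sequence as the pair of partitions
\begin{equation}\label{E:pair}
\mu^L:=(\PK,Y_1^L,Y_2^L,\dots),\qquad\mu^R:=(Y_1^R,Y_2^R,\dots).
\end{equation}
Let $q:=e^{-1/(B\sqrt n)}$. For $k\ge1$ and $j\in\{L,R\}$, let $G_k^j$ be independent geometric variables with $\Pb(G_k^j\ge r)=q^{kr}$ for $r\in\N_0$. Their variances are $\nu_k=q^k/(1-q^k)^2$. Define
\begin{gather*}
S_i^j:=\sum_{k\ge i}G_k^j,\qquad|S|:=\sum_{i,j}S_i^j,\qquad\alpha_i:=\frac{\sum_{k\ge i}k\nu_k}{2\sum_{k\ge1}k^2\nu_k},\\
Z_i^j:=S_i^j+\left\lfloor\alpha_i\left(n-|S|\right)+\tfrac12\right\rfloor .
\end{gather*}

\begin{theorem}\label{T:all}
There is a constant $C$ such that, uniformly over all infinite arrays $(w_i^j)$ with entries in $(-\infty,\infty]$,
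\[
\mathbf P_n\left(\mu_i^j\le w_i^j\text{ for all }i,j\right)=\Pb\left(Z_i^j\le w_i^j\text{ for all }i,j\ \middle|\ Z_1^L\ge Z_1^R\right)+O\left(\frac{\log^Cn}{n^{1/12}}\right).
\]
\end{theorem}

For example, this gives the fluctuations of the mid-range parts. For partitions, these were studied by Pittel \cite{P1} and Mutafchiev \cite{M}.

\begin{corollary}\label{C:mid}
Let $\psi(x):=\frac x{e^x-1}-\log(1-e^{-x})$. The finite-dimensional distributions of
\[
(B\sqrt n)^{-1/2}\left(Y^j_{\lfloor xB\sqrt n\rfloor}+B\sqrt n\log\left(1-e^{-x}\right)\right),\qquad x>0,\ j\in\{L,R\},
\]
converge to those of the centered Gaussian process with covariance
\[
\frac{\mathbf 1_{j=j'}}{e^{\max\{x,x'\}}-1}-\frac3{2\pi^2}\psi(x)\psi(x').
\]
\end{corollary}

Next we sharpen the statements about the peak. For the mean of the largest part of a partition, see \cite{GKW,NR}.

\begin{theorem}\label{T:peak}
Every moment of $g_0(\PK)$ has a complete asymptotic expansion in powers of $n^{-1/2}$, with coefficients that are polynomials in $\log n$. In particular, for some constant $C$,
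\[
\mathbf E_n(\PK)=\left(B\sqrt n+\frac9{4\pi^2}\right)\left(\log(2B\sqrt n)+\gamma\right)+\frac3{2\pi^2}-\frac18+O\left(\frac{\log^Cn}{\sqrt n}\right).
\]
Moreover,
\[
\Delta_n(0)\sim\frac{\sqrt3\,(2+\sqrt5)}{16\pi}\,e^{-\frac{3+\sqrt5}2}\,\frac{\log^2n}{\sqrt n}.
\]
\end{theorem}

Finally, we treat strongly unimodal sequences (compare Theorem 1.10 of \cite{BB}), and we find the exact range of Fristedt's theorem.

\begin{theorem}\label{T:variants}
{\rm(1)} Theorems \ref{T:sharp} and \ref{T:best} hold for strongly unimodal sequences, with $B$ replaced by $A$ and with $g_1(y):=-\log(2A\sqrt n\log(1+e^{-y/(A\sqrt n)}))$.

{\rm(2)} For all $t\ge1$, we have
\[
\Delta_n^{\rm p}(t)=2\Phi\left(\frac{t^{3/2}}{4A\sqrt n}\right)-1+O\left(\min\left\{t,n^{1/3}\log n\right\}\frac{\log^2n}{\sqrt n}\right).
\]
In particular, $\Delta_n^{\rm p}(t_n)\to0$ if and only if $t_n=o(n^{1/3})$.
\end{theorem}

\begin{remark}
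The proofs in \cite{BB,F,P3} compare point probabilities with the limiting density, and they stop at $n^{1/4}$, where ties among the large parts begin to appear. We instead couple the gaps between consecutive parts with exponential variables. Accordingly our results, like Theorem \ref{T:BB}, concern distribution functions and not total variation. We do not claim that the exponent $\frac1{12}$ in Theorem \ref{T:all} is optimal.
\end{remark}

\begin{remark}
Several of our tools have earlier sources. The conditioning device is Fristedt's \cite{F}. Pittel \cite{P1} proved, as Arratia and Tavar\'e had conjectured, that it approximates the counts of large parts in total variation; Proposition \ref{P:TV} is a quantitative relative of that result. The closeness of unimodal sequences to pairs of partitions is noted as a heuristic in \cite{BB}, and such pairs are used for concave compositions in \cite{DLP}. Growth processes for partitions of the kind used in Subsection \ref{S:all} were constructed by Yakubovich \cite{Y}.
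\end{remark}

In Section \ref{S:prelim} we fix notation and study translates of $\mathcal F_t$. Section \ref{S:Boltzmann} develops the Boltzmann model for pairs of partitions. In Section \ref{S:proofs} we prove all of the results except Theorem \ref{T:peak}, which is the subject of Section \ref{S:moments}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}

The letters $c$ and $C$ denote positive constants that may change from line to line. We treat both kinds of sequences together. We put $\epsilon:=1$ and $\beta:=\frac1{B\sqrt n}$ in the unimodal case, and $\epsilon:=-1$ and $\beta:=\frac1{A\sqrt n}$ in the strongly unimodal case, and we write $\mathbf P_n$ for the uniform measure in either case. Let
\begin{gather*}
q:=e^{-\beta},\qquad\Lambda:=\log\frac2\beta,\qquad K:=\left\lfloor\frac1\beta\right\rfloor,\qquad m(y):=\frac{q^y}{1-\epsilon q^y},\\
\phi_0(y):=\frac{q^y}\beta,\qquad\phi(y):=\int_y^\infty m(u)\,du=-\frac\epsilon\beta\log\left(1-\epsilon q^y\right).
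\end{gather*}
Then $g_0=-\log(2\phi_0)$ and $g_1=-\log(2\phi)$. For $x>0$ we have
\begin{equation}\label{E:inverse}
\phi^{-1}(x)=\frac{h(\beta x)-\log(\beta x)}\beta,\qquad\text{where}\quad h(x):=\log\frac{\epsilon x}{1-e^{-\epsilon x}}.
\end{equation}
The derivative $h'(x)=\frac1x-\frac1{e^x-1}-\frac{1-\epsilon}2$ is decreasing and satisfies $0<\epsilon h'<1$. Also $h(x)=\frac{\epsilon x}2+O(x^2)$.

We call an integer $t$ \emph{admissible} if $1\le t\le c_0/\beta$, where $c_0$ is a sufficiently small absolute constant. For such $t$ we put
\[
\mathcal L_t:=\log\frac1{\beta t},\qquad\rho_t:=\beta t\mathcal L_t^2 .
\]
By the choice of $c_0$ we may assume that $\mathcal L_t$ is large and $\rho_t$ is small. Note that $\Lambda\ll t\mathcal L_t$.

\subsection{The limit law and its translates}

Let $(\Gamma_i^L)$ and $(\Gamma_i^R)$ be independent Poisson processes of rate one. The vector $(\Gamma_1^j,\dots,\Gamma_s^j)$ has density $e^{-x_s}$ on $0<x_1<\dots<x_s$. A change of variables therefore shows that \eqref{E:density} is the density of
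\begin{equation}\label{E:rep}
u_0=-\log(2\Gamma_1^L),\qquad u_i^L=-\log(2\Gamma_{i+1}^L),\qquad u_i^R=-\log(2\Gamma_i^R),
\end{equation}
conditioned on the event $\Gamma_1^L\le\Gamma_1^R$, which has probability $\frac12$. This conditioning does not change the probability of an event that is symmetric in $L$ and $R$. The representation also shows that $\Delta_n(t;g)$ is nondecreasing in $t$. By taking limits, we may allow coordinates of $\bm v$ to equal $+\infty$.

By R\'enyi's representation of order statistics \cite{R}, the variables
\begin{equation}\label{E:Renyi}
E_k^j:=k\log\frac{\Gamma_{k+1}^j}{\Gamma_k^j}\qquad(1\le k<s)
\end{equation}
are independent standard exponentials, independent of $(\Gamma_s^L,\Gamma_s^R)$. The variable $\xi_s^j:=-\sqrt s\log(\Gamma_s^j/s)$ has density
\[
f_s(x)=\frac{s^{s-\frac12}e^{-s}}{(s-1)!}\exp\left(-s\left(e^{-x/\sqrt s}-1+\frac x{\sqrt s}\right)\right).
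\]
The exponent is at most $-c\min\{x^2,|x|\}$, and it equals $-\frac{x^2}2+O(|x|^3s^{-1/2})$ for $|x|\le s^{1/6}$. Stirling's formula thus gives, for all $s\ge1$ and $x\in\R$,
\begin{equation}\label{E:fs}
f_s(x)\ll e^{-c|x|},\qquad f_s(x)-\Phi'(x)\ll s^{-1/2}e^{-c|x|}.
\end{equation}

The function $\Psi$ is increasing, Lipschitz, and less than $1$. Taking $x=-\frac\kappa2$ in its definition for the lower bound, we get
\begin{equation}\label{E:Psi}
2\Phi\left(\tfrac\kappa2\right)-1\le\Psi(\kappa)\le\min\{1,\kappa\}.
\end{equation}

\begin{lemma}\label{L:shift}
Let $t\ge1$ and $0\le\eta\le1$, and write $\bm 1=(1,\dots,1)$. For every $\bm v$, we have
\[
\mathcal F_t(\bm v+\eta\bm1)-\mathcal F_t(\bm v)\le\Psi(\eta\sqrt t)+O(\eta).
\]
Equality holds, up to $O(\eta)$, for some $\bm v$ whose only finite coordinates are the two that correspond to $\Gamma_t^L$ and $\Gamma_t^R$ in \eqref{E:rep}.
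\end{lemma}

\begin{proof}
We first show that, for all $a,b\in\R$ and $\kappa\ge0$,
\begin{equation}\label{E:diagonal}
\Phi(a+\kappa)\Phi(b+\kappa)-\Phi(a)\Phi(b)\le\Psi(\kappa).
\end{equation}
Let $r:=\Phi'/\Phi$. Then $-(\log r)''(x)=1-xr(x)-r(x)^2$. This is the variance of a standard normal variable conditioned to be at most $x$, so it is positive. Hence $r(x+\kappa)/r(x)$ is nonincreasing, which says that $\log\Phi(x+\kappa)$ is a concave function of $\log\Phi(x)$. If we choose $x$ with $\Phi(x)^2=\Phi(a)\Phi(b)$, then $\Phi(a+\kappa)\Phi(b+\kappa)\le\Phi(x+\kappa)^2$, and \eqref{E:diagonal} follows.

Now let $s:=t+1$ and $\kappa:=\eta\sqrt s$. We may assume that $\bm v$ is finite. Condition on the variables \eqref{E:Renyi}, and note that
\[
-\log\Gamma_i^j=-\log s+\frac{\xi_s^j}{\sqrt s}+\sum_{k=i}^{s-1}\frac{E_k^j}k .
\]
The event that the vector \eqref{E:rep} lies below $\bm v+\eta\bm1$ but not below $\bm v$ thus takes the form
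\[
(\xi_s^L,\xi_s^R)\in\mathcal S:=\big((-\infty,a+\kappa]\times(-\infty,b+\kappa]\big)\setminus\big((-\infty,a]\times(-\infty,b]\big).
\]
The set $\mathcal S$ lies in two strips of width $\kappa$. By \eqref{E:fs}, its probability differs from the left-hand side of \eqref{E:diagonal} by $O(\kappa s^{-1/2})=O(\eta)$.

The event $\Gamma_1^L\le\Gamma_1^R$ reads $\xi_s^L-\xi_s^R\ge\sqrt s\,T$, where $T:=\sum_{k<s}(E_k^R-E_k^L)/k$ is symmetric and has density at most $1$. We bound the probability that both events occur. The case $T\le0$ contributes at most $\frac12\Psi(\kappa)+O(\eta)$. If $T>0$, then the conditional probability is $O(\kappa e^{-c\sqrt sT})$ by \eqref{E:fs}, so this case contributes $O(\kappa s^{-1/2})=O(\eta)$. Dividing by $\frac12$ and using $\Psi(\kappa)=\Psi(\eta\sqrt t)+O(\eta)$ proves the inequality.

For the last claim, take the two finite coordinates to be equal. The event is then symmetric, so the conditioning can be dropped. The computation above, with $s=t$ and $a=b$, gives $\Phi(a+\eta\sqrt t)^2-\Phi(a)^2+O(\eta)$, and $a$ is arbitrary.
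\end{proof}

\section{The Boltzmann model for pairs of partitions}\label{S:Boltzmann}

Consider pairs $\mu=(\mu^L,\mu^R)$ of partitions, each with distinct parts if $\epsilon=-1$. Let $N=|\mu|$ be the total size, and let $P_n$ be the uniform measure on pairs with $N=n$. The map \eqref{E:pair} is a bijection onto the pairs that lie in
\[
H:=\{\mu_1^L\ge\mu_1^R\}\quad\text{if }\epsilon=1,\qquad H:=\{\mu_1^L>\mu_1^R\}\quad\text{if }\epsilon=-1.
\]
Thus $\mathbf P_n=P_n(\,\cdot\mid H)$.

Let $Q$ be the probability measure on all pairs with $Q(\mu)$ proportional to $q^{|\mu|}$, so that $P_n=Q(\,\cdot\mid N=n)$. Moments of functions of $\mu$ are taken under $Q$ unless we say otherwise. Under $Q$, the multiplicities $X_k^j$ of $k$ in $\mu^j$ are independent. They are geometric if $\epsilon=1$ and Bernoulli if $\epsilon=-1$, with mean $m(k)$ and variance $\nu_k:=q^k/(1-\epsilon q^k)^2$, and
\begin{equation}\label{E:cumulants}
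\log\E\,e^{zX_k^j}=\sum_{r\ge1}\frac{\epsilon^{r-1}q^{kr}}r\left(e^{rz}-1\right)\qquad(\operatorname{Re}z<\beta k).
\end{equation}
Comparing sums with integrals gives
\[
x_0:=n-\E N\ll\beta^{-1},\qquad\sigma^2:=\Var N\asymp\beta^{-3}.
\]

For $I\subset\{L,R\}\times\N$, put $N_I:=\sum_{(j,k)\in I}kX_k^j$. Let $\chi_I$ be the characteristic function of $N_I-\E N_I$, and define the smooth real function
\[
p_I(x):=\frac1{2\pi}\int_{-\pi}^\pi\chi_I(\theta)e^{-\ii\theta x}\,d\theta .
\]
Then $Q(N_I=l)=p_I(l-\E N_I)$ for integers $l$. We call $I$ \emph{thick} if, for some $j$, it contains $(j,k)$ for all $K<k\le2K$.

\begin{lemma}\label{L:local}
The following hold uniformly for thick $I$.
\begin{enumerate}
\item For $|\theta|\le\pi$, we have $|\chi_I(\theta)|\le\exp(-c\min\{\sigma^2\theta^2,\beta^{-1}\})$.
\item For $x\in\R$ and $0\le r\le3$, we have $p_I^{(r)}(x)\ll\sigma^{-r-1}$.
\item For $|x|\le\beta^{-5/4}$, we have $p_I(x)\asymp\sigma^{-1}$ and $p_I''(x)\le-c\sigma^{-3}$. Also $p_I'(x_0)\ll\beta^{-1}\sigma^{-3}$.
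\end{enumerate}
\end{lemma}

\begin{proof}
For $K<k\le2K$, the variable $X_k^j$ takes each of the values $0$ and $1$ with probability at least $c$. Hence $|\E e^{\ii\theta kX_k^j}|\le\exp(-c\sin^2\frac{k\theta}2)$. If $|\theta|\le\frac\pi{2K}$, then $\sum_{K<k\le2K}\sin^2\frac{k\theta}2\gg K^3\theta^2$. Otherwise this sum is at least $\frac12(K-|\sin\frac{K\theta}2/\sin\frac\theta2|)\gg K$. This proves (1), and (2) follows by differentiating under the integral.

Let $\sigma_I^2:=\Var N_I\asymp\sigma^2$. Since $\sum_{k,r}k^3r^2q^{kr}\ll\beta^{-4}$, equation \eqref{E:cumulants} gives
\[
\log\chi_I(\theta)=-\tfrac12\sigma_I^2\theta^2+O\left(\beta^{-4}|\theta|^3\right)\qquad(\theta\in\R).
\]
Substitute $\theta=u/\sigma_I$. For $x=o(\sigma)$, part (1) and dominated convergence show that $\sigma_Ip_I(x)$ and $-\sigma_I^3p_I''(x)$ both tend to $(2\pi)^{-1/2}$. Moreover $\operatorname{Im}\chi_I(\theta)\ll\beta^{-4}|\theta|^3|\chi_I(\theta)|$, so
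\[
p_I'(0)=\frac1{2\pi}\int_{-\pi}^\pi\theta\operatorname{Im}\chi_I(\theta)\,d\theta\ll\beta^{-4}\sigma^{-5}\ll\beta^{-1}\sigma^{-3}.
\]
By (2), the same bound holds at $x_0$.
\end{proof}

In particular $Q(N=n)\asymp\sigma^{-1}$. Hence, for an event $\mathcal A$,
\begin{equation}\label{E:transfer}
P_n(\mathcal A)\ll
\begin{cases}
\sigma Q(\mathcal A)&\text{always},\\
Q(\mathcal A)&\text{if $\mathcal A$ depends only on the $X_k^j$ outside a thick set.}
\end{cases}
\end{equation}
For the second bound, condition on the variables outside the thick set and use Lemma \ref{L:local} (2).

Let $\Pi^j(y):=\sum_{k>y}X_k^j$. For $y\ge0$, we have $\mu_t^j\le y$ if and only if $\Pi^j(y)<t$.

\begin{lemma}\label{L:Poisson}
The following hold.
\begin{enumerate}
\item For $y\ge0$ and $t\ge1$, we have $Q(\mu_t^j\le y)\le\exp(t-\frac14\phi_0(y))$.
\item For $y>0$, the total variation distance between the $Q$-law of $\Pi^j(y)$ and $\Poi(\phi(y))$ is at most $2m(y)$.
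\item For admissible $t$ and all $y$, we have $Q(\mu_t^j\le y)=\Pb(\phi^{-1}(\Gamma_t^j)\le y)+O(\beta t\mathcal L_t)$.
\item For $r\ge0$, we have $P_n(|\mu_1^L-\mu_1^R|\le r)\ll\beta(r+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $j$ where possible.

(1) Since $Q(X_k\ge1)\ge\frac12q^k$, we have $\E e^{-X_k}\le\exp(-0.3q^k)$. Also $\sum_{k>y}q^k\ge q\phi_0(y)$. Now apply Markov's inequality to $e^{-\Pi(y)}$.

(2) We use the Stein--Chen method. Write $\Pi=\Pi(y)$ and $a:=\E\Pi$, and let $\mathcal A\subset\N_0$. By Lemma 1.1.1 of \cite{BHJ}, there is a bounded $f$ with
\[
af(l+1)-lf(l)=\mathbf 1_{\mathcal A}(l)-\Pb(\Poi(a)\in\mathcal A)\qquad(l\ge0)
\]
and $|f(l+1)-f(l)|\le1/a$ for $l\ge1$. One checks from the mass functions that $\E[X_kf(\Pi)]=m(k)\,\E f(\Pi+1+\zeta_k)$, where $\zeta_k$ is an independent copy of $X_k$ if $\epsilon=1$, and $\zeta_k=-X_k$ if $\epsilon=-1$. Hence
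\[
\left|\E\left[af(\Pi+1)-\Pi f(\Pi)\right]\right|\le\frac1a\sum_{k>y}m(k)^2\le m(y).
\]
Since $m$ is decreasing, we have $|a-\phi(y)|\le m(y)$, and the claim follows.

(3) Define $y_1$ by $\phi_0(y_1)=4(t+\Lambda)$, so that $m(y_1)\ll\beta t\mathcal L_t$. For $y\ge y_1$, use (2) and the identity $\Pb(\Poi(\phi(y))<t)=\Pb(\Gamma_t\ge\phi(y))$. For $y<y_1$, both probabilities are at most $e^{-\Lambda}+2m(y_1)$, by (1) and (2) at $y_1$.

(4) For integers $y\ge1$, part (1) gives
\[
Q(\mu_1=y)=Q(X_y\ge1)\,Q(\mu_1\le y)\le\beta\phi_0(y)e^{1-\phi_0(y)/4}\ll\beta .
\]
By the second bound in \eqref{E:transfer}, the part of the event on which $\mu_1^L>2K$ has $P_n$-probability $O(\beta(r+1))$. By the first bound and (1), the rest has probability $O(\sigma e^{-c/\beta})$.
\end{proof}

By (4), every event $\mathcal A$ that is symmetric in $L$ and $R$ satisfies $2P_n(\mathcal A\cap H)=P_n(\mathcal A)+O(\beta)$. For such events, therefore,
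\begin{equation}\label{E:symmetric}
P_n(H)=\tfrac12+O(\beta),\qquad\mathbf P_n(\mathcal A)=P_n(\mathcal A)+O(\beta).
\end{equation}

\begin{proposition}\label{P:TV}
For admissible $t$, the laws of $\bm\mu_t:=(\mu_i^j)_{i\le t,\,j\in\{L,R\}}$ under $P_n$ and under $Q$ are at total variation distance $O(\rho_t)$.
\end{proposition}

\begin{proof}
Given $\bm\mu_t$, the sum of the remaining parts has the law of $N_I$. Here $I$ consists of the $(j,k)$ with $k\le\mu_t^j$ if $\epsilon=1$, and with $k<\mu_t^j$ if $\epsilon=-1$. Put
\[
D:=\E[N\mid\bm\mu_t]-\E N,\qquad W:=\sigma^2-\Var(N\mid\bm\mu_t)=\sum_{(j,k)\notin I}k^2\nu_k .
\]
The law of total variance gives $\E D^2=\E W$.

Suppose that $I$ is thick. By Lemma \ref{L:Poisson} (1), this fails with probability $O(e^{-c/\beta})$. Lemma \ref{L:local} gives
\[
Q(N=n\mid\bm\mu_t)=p_I(x_0-D)=p_I(x_0)+O\left(\sigma^{-3}\left(\beta^{-1}|D|+D^2\right)\right).
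\]
Now regard $I$ as fixed. Then $Q(N=n)$ is the mean of $p_I(x_0-T)$, where $T:=N_{I^c}-\E N_{I^c}$ is centered with variance $W$. Hence $Q(N=n)=p_I(x_0)+O(\sigma^{-3}W)$. The density $R$ of the $P_n$-law of $\bm\mu_t$ with respect to its $Q$-law is the quotient of these two probabilities, so
\[
R-1\ll\sigma^{-2}\left(\beta^{-1}|D|+D^2+W\right).
\]
The total variation distance equals $\E\max\{1-R,0\}$, and so it is
\begin{equation}\label{E:TVbound}
\ll\beta^2\sqrt{\E W}+\beta^3\,\E W+e^{-c/\beta}.
\end{equation}

Finally,
\[
\E W\le2\sum_{k\ge1}k^2\nu_k\,Q(\mu_t^L\le k)\ll\beta^{-2}\sum_{k\ge1}(1+\beta k)^2q^k\,Q(\mu_t^L\le k).
\]
Split the last sum at the point $y_0$ with $\phi_0(y_0)=8t$, so that $\beta y_0=\mathcal L_t-\log8$. The terms with $k>y_0$ contribute $O(t\mathcal L_t^2)$. For $k\le y_0$, Lemma \ref{L:Poisson} (1) gives $Q(\mu_t^L\le k)\le e^{-\phi_0(k)/8}\ll\beta^2q^{-2k}$, so these terms contribute $O(\mathcal L_t^2)$. Thus $\E W\ll\beta^{-2}t\mathcal L_t^2$, and \eqref{E:TVbound} is $O(\rho_t)$.
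\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\subsection{Large parts: the proofs of Theorems \ref{T:sharp}, \ref{T:best}, and \ref{T:variants}}

We compare $\bm\mu_s$ with the two vectors $\bm U$ and $\bm V$ given, for $i\le s$, by
\[
U_i^j:=\phi^{-1}(\Gamma_i^j),\qquad V_i^j:=\frac{h(\beta i)-\log(\beta\Gamma_i^j)}\beta .
\]

\begin{proposition}\label{P:coupling}
Let $s$ be admissible and let $w_i^j\in(-\infty,\infty]$. Let $\mathcal E\subset\R^{2s}$ be defined by the inequalities $y_i^j\le w_i^j$ and $y_1^L\ge y_1^R$, the last one being strict if $\epsilon=-1$. Then
\[
P_n(\bm\mu_s\in\mathcal E)=\Pb(\bm U\in\mathcal E)+O(\rho_s)=\Pb(\bm V\in\mathcal E)+O(\rho_s).
\]
\end{proposition}

\begin{proof}
By Proposition \ref{P:TV} we may replace $P_n$ by $Q$. Under $Q$, the probability that $\mu^j$ begins with $y_1,\dots,y_s$ is $q^{y_1+\dots+y_s}$ times a function of $y_s$, and
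\[
y_1+\dots+y_s=sy_s+\sum_{k<s}k(y_k-y_{k+1}).
\]
Hence, given any positive value of $\mu_s^j$, the gaps $\mu_k^j-\mu_{k+1}^j$ for $k<s$ are independent, and they are distributed as
\[
G_k^j:=\left\lfloor\frac{E_k^j}{\beta k}\right\rfloor+\frac{1-\epsilon}2,
\]
with $E_k^j$ as in \eqref{E:Renyi}. The event $\mu_s^j=0$ has probability $O(e^{-c/\beta})$.

Given the gaps and one of $\mu_s^L,\mu_s^R$, membership in $\mathcal E$ confines the other to an interval. By Lemma \ref{L:Poisson} (3), we may therefore replace $\mu_s^L$ by $U_s^L$, and then $\mu_s^R$ by $U_s^R$. Since $U_s^L$ and $U_s^R$ are independent of the $E_k^j$, this gives
\[
Q(\bm\mu_s\in\mathcal E)=\Pb(\bm M\in\mathcal E)+O(\beta s\mathcal L_s),\qquad M_i^j:=U_s^j+\sum_{k=i}^{s-1}G_k^j .
\]

As $h'$ is monotone and bounded, $\frac1\beta(h(\beta s)-h(\beta i))=\sum_{k=i}^{s-1}h'(\beta k)+O(1)$. So \eqref{E:inverse} and \eqref{E:Renyi} give
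\begin{align*}
M_i^j-V_i^j&=\frac{h(\beta\Gamma_s^j)-h(\beta s)}\beta+\sum_{k=i}^{s-1}\left(G_k^j-\frac{E_k^j}{\beta k}+h'(\beta k)\right)+O(1),\\
U_i^j-V_i^j&=\frac{h(\beta\Gamma_i^j)-h(\beta i)}\beta .
\end{align*}
The summands in the first line are independent and bounded. They have mean zero, because $\E G_k^j=\frac1{e^{\beta k}-1}+\frac{1-\epsilon}2$. The two difference quotients are at most $\max_{i\le s}|\Gamma_i^j-i|$ in absolute value. Apply Doob's inequality to $\exp(\pm\Sigma/(2\sqrt s))$, where $\Sigma$ runs through the partial sums above or through $\Gamma_i^j-i$. Outside an event of probability $O(e^{-\mathcal L_s})=O(\beta s)$, we find that all coordinates of $\bm M-\bm V$ and $\bm U-\bm V$ are at most $r:=C\sqrt s\,\mathcal L_s$ in absolute value.

Suppose that this holds, and that some but not all of $\bm M,\bm U,\bm V$ lie in $\mathcal E$. Then one of
\[
\max_{i\le s}(V_i^L-w_i^L),\qquad\max_{i\le s}(V_i^R-w_i^R),\qquad V_1^L-V_1^R
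\]
lies in $[-2r,2r]$. Given the $E_k^j$ and a suitable one of $\xi_s^L,\xi_s^R$, each of these three quantities is a constant plus $\xi/(\beta\sqrt s)$, where $\xi$ is the other one. By \eqref{E:fs}, the probability is $O(r\beta\sqrt s)=O(\beta s\mathcal L_s)$.
\end{proof}

The matching lower bound comes from a negative correlation between the two sides, which no normalization can remove.

\begin{proposition}\label{P:lower}
For admissible $t$ and every normalization $g$, we have $\Delta_n(t;g)\gg\rho_t$.
\end{proposition}

\begin{proof}
Let $y:=\phi^{-1}(t)$. Then $\beta y=\mathcal L_t+O(1)$, $m(y)\ll\beta t$, and $y^2t/\sigma^2\asymp\rho_t$. The set $I:=\{(j,k):k\le y\}$ is thick. Put
\[
D_j:=\sum_{k>y}k\left(X_k^j-m(k)\right),\qquad J_j:=\mathbf 1_{\mu_t^j>y}-Q(\mu_t^j>y).
\]
By \eqref{E:cumulants}, the second and fourth cumulants of $D_j$ are $O(y^2t)$ and $O(y^4t)$. Hence $\E D_j^4\ll y^4t^2$, and so $\E|D_j|^3\ll y^3t^{3/2}$.

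Since $J_j$ is nondecreasing in each $X_k^j$, we have $\Cov(X_k^j,J_j)\ge0$. Let $\Pi:=\Pi^j(y)$, and let $\Pi'$ be an independent copy. Then
\begin{align*}
\E[D_jJ_j]&\ge y\Cov(\Pi,J_j)=y\,\E\left[(\Pi-\Pi')\mathbf 1_{\Pi\ge t>\Pi'}\right]\\
&\ge y\sqrt t\;Q(\Pi\ge t+\sqrt t)\,Q(\Pi<t)\gg y\sqrt t .
\end{align*}
The last step uses Lemma \ref{L:Poisson} (2), since for $\Poi(t)$ both probabilities are bounded below uniformly in $t\ge1$.

By symmetry, $J_L$ and $J_R$ have the same mean under $P_n$. Their covariance under $P_n$ is therefore at most the $P_n$-mean of $J_LJ_R$, which is
\[
\frac{\E\left[p_I(x_0-D_L-D_R)J_LJ_R\right]}{Q(N=n)} .
\]
Expand $p_I$ to second order at $x_0$. Under $Q$ the two sides are independent and $\E J_j=0$, so the only term of the Taylor polynomial that contributes is $p_I''(x_0)D_LD_R$. By Lemma \ref{L:local}, and because $\rho_t$ is small,
\begin{equation}\label{E:cov}
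\Cov_{P_n}(J_L,J_R)\le-c\rho_t+O\left(\rho_t^{3/2}\right)\le-\tfrac c2\rho_t .
\end{equation}

Let $a:=P_n(\mu_t^L>y,\ \mu_t^R>y)$ and $b:=P_n(\mu_t^L\le y,\ \mu_t^R\le y)$. By symmetry, the covariance in \eqref{E:cov} equals
\[
\mathcal C(a,b):=a-\tfrac14(1+a-b)^2 .
\]
Let $a'$ and $b'$ be the corresponding probabilities under \eqref{E:density}, for the coordinates $-\log(2\Gamma_t^j)$ and the threshold $g(\lfloor y\rfloor)$. These events are symmetric, so they may be computed with $\Gamma_t^L$ and $\Gamma_t^R$ independent. Thus $\mathcal C(a',b')=0$. On the other hand, \eqref{E:symmetric} and inclusion--exclusion give
\[
|a-a'|+|b-b'|\le4\Delta_n(t;g)+O(\beta).
\]
Hence $\rho_t\ll\Delta_n(t;g)+\beta$. The claim follows because $\rho_t/\beta\ge\mathcal L_t^2$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:best}]
Let $t$ be admissible. After halving $c_0$, we may apply Proposition \ref{P:coupling} with $s=t+1$ and $w_s^R=\infty$. Divide by $P_n(H)=\frac12+O(\beta)$. Since $g_1(U_i^j)=-\log(2\Gamma_i^j)$, the representation \eqref{E:rep} gives $\Delta_n(t;g_1)\ll\rho_t$. Together with Proposition \ref{P:lower}, this proves the theorem for admissible $t$. For larger $t$, all three quantities are of order $1$, by monotonicity in $t$.
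\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
First let $t\le t_1:=\lfloor n^{1/3}\log n\rfloor$, so that $\rho_t\asymp\beta t\log^2n$. We have $g_0(V_i^j)=h(\beta i)-\log(2\Gamma_i^j)$, and $V_1^L\ge V_1^R$ is equivalent to $\Gamma_1^L\le\Gamma_1^R$. Let $\bm h\in\R^{2t+1}$ have the entry $|h(\beta i)|$ in each coordinate that corresponds to some $\Gamma_i^j$ in \eqref{E:rep}. Since $h$ has constant sign, Proposition \ref{P:coupling} gives, as in the previous proof,
\[
\Delta_n(t)=\sup_{\bm v}\left(\mathcal F_t(\bm v+\bm h)-\mathcal F_t(\bm v)\right)+O(\rho_t).
\]
As $|h|$ is increasing, Lemma \ref{L:shift} shows that the supremum lies between
\[
\Psi\left(|h(\beta t)|\sqrt t\right)-O(\beta t)\qquad\text{and}\qquad\Psi\left(|h(\beta t+\beta)|\sqrt t\right)+O(\beta t).
\]
Both arguments of $\Psi$ equal $\frac12\beta t^{3/2}+O(\beta\sqrt t+\beta^2t^{5/2})=\frac12\beta t^{3/2}+O(\rho_t)$. This proves \eqref{E:profile} for $t\le t_1$.

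In particular $\Delta_n(t)\ll\Psi(\frac12\beta t^{3/2})+\rho_t$. Conversely, Proposition \ref{P:lower} gives $\rho_t\ll\Delta_n(t)$, and then \eqref{E:profile} gives $\Psi(\frac12\beta t^{3/2})\ll\Delta_n(t)$. By \eqref{E:Psi} we have $\Psi(\kappa)\asymp\min\{1,\kappa\}$, so \eqref{E:order} follows for $t\le t_1$.

For $t\ge t_1$ we have $\Psi(\frac12\beta t^{3/2})=1-O(\frac1n)$ by \eqref{E:Psi}. Both claims then follow from $\Delta_n(t_1)\le\Delta_n(t)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:variants}]
Part (1) is the case $\epsilon=-1$ of the proofs just given.

For (2), take $\epsilon=1$ and $\beta=\frac1{A\sqrt n}$, use a single partition, and omit $H$. Again $x_0\ll\beta^{-1}$ and $\sigma^2\asymp\beta^{-3}$. The proofs of Lemma \ref{L:local}, Lemma \ref{L:Poisson} (1)--(3), and Propositions \ref{P:TV} and \ref{P:coupling} do not need the second partition. For $t\le t_1$, they show that $\Delta_n^{\rm p}(t)$ is within $O(\rho_t)$ of the largest difference between the distribution functions of $(h(\beta i)-\log\Gamma_i)_{i\le t}$ and $(-\log\Gamma_i)_{i\le t}$. Conditioning on $E_1,\dots,E_{t-1}$ bounds this difference by $\sup_a\Pb(a<\xi_t\le a+\kappa)$, where $\kappa:=h(\beta t)\sqrt t$. The last coordinate alone attains this bound. By \eqref{E:fs}, the bound equals $2\Phi(\frac\kappa2)-1+O(\beta t)$. We conclude as in the proof of Theorem \ref{T:sharp}.
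\end{proof}

\subsection{All parts: the proofs of Theorem \ref{T:all} and Corollary \ref{C:mid}}\label{S:all}

From now on $\epsilon=1$. Since $|\mu|=\sum_{j,k}k(\mu_k^j-\mu_{k+1}^j)$, the pair $S$ from the introduction has law $Q$. Put $\delta:=\beta^{1/6}$. We write $a\lesssim b$ if $a\ll\Lambda^Cb$, and we call an event \emph{likely} if its complement has probability $\lesssim\delta$. Let
\[
\omega_i^2:=\Var S_i^j=\sum_{k\ge i}\nu_k\asymp\frac1{\beta(e^{\beta i}-1)},
\]
and let $i_1$ be the largest $i$ with $\delta\omega_i\ge1$. Then $\beta i_1=\frac23\Lambda+O(1)$. We split $\{1,\dots,i_1\}$ into $O(\Lambda)$ intervals, called \emph{blocks}, on each of which $\omega_i$ varies by a factor of at most $2$.

\begin{proposition}\label{P:strong}
A pair $\mu$ with law $P_n$ can be coupled with $Z$ so that the following is likely: $|\mu_i^j-Z_i^j|\lesssim\delta\omega_i$ for all $i\le i_1$, and $\mu_i^j=Z_i^j$ for all $i>i_1$.
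\end{proposition}

\begin{proof}
\emph{Step 1: a growth process.} Take a Poisson process of points $(j,k,r,b)\in\{L,R\}\times\N^2\times(0,\infty)$ with intensity $ke^{-bkr}\,db$. Let $G_k^j(b)$ be the sum of $r$ over the points $(j,k,r,b')$ with $b'>b$. For given $j,k,r$, the number of such points has mean $e^{-bkr}/r$. By \eqref{E:cumulants}, $G_k^j(b)$ is therefore geometric with ratio $e^{-bk}$. So the pair $S(b)$ defined by $S_i^j(b):=\sum_{k\ge i}G_k^j(b)$ takes the value $\mu$ with probability proportional to $e^{-b|\mu|}$. We take $S=S(\beta)$.

Let $N(b):=|S(b)|$ and $\tau:=\inf\{b:N(b)\le n\}$. Then $N(\tau)\le n$, and there is a point $(j,k,r,\tau)$ with $kr>n-N(\tau)$. Integrating over the position of this point gives, for $|\mu|\le n$,
\[
\Pb(S(\tau)=\mu)=2\int_0^\infty\Pb(S(b)=\mu)\sum_{kr>n-|\mu|}ke^{-bkr}\,db .
\]
This depends only on $|\mu|$. Hence $S(\tau)$ is uniformly distributed given its size.

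\emph{Step 2: comparing $S(\tau)$ with $Z$.} Put $\eta:=2\Lambda/\sigma$ and $\mathcal W:=[\beta-\eta,\beta+\eta]$. Let $\overline S{}_i^j(b)$ and $\overline N(b)$ be the centered versions of $S_i^j(b)-S_i^j$ and $N(b)-N(\beta)$. We use the bound $\sum_rr^2e^{-xr}\ll(1+\frac1x)^3e^{-x}$ and the fact that $\eta i_1=o(1)$. For $b\in\mathcal W$ and $i\le i_1+1$, they give
\begin{equation}\label{E:variance}
\Var\overline S{}_i^j(b)\le\eta\sum_{k\ge i}\sum_{r\ge1}kr^2e^{-(\beta-\eta)kr}\lesssim\frac\eta\beta\,\omega_i^2\lesssim\delta^3\omega_i^2 .
\end{equation}
Likewise $\Var\overline N(b)\ll\eta\beta^{-4}\lesssim\delta^3\sigma^2$. We claim that the following events are likely.
\begin{itemize}
\item[(a)] For all $b\in\mathcal W$ and $i\le i_1$, we have $|\overline S{}_i^j(b)|\le\delta\omega_i$ and $|\overline N(b)|\le\delta\sigma$.
\item[(b)] No point with $b\in\mathcal W$ has $k>i_1$ or $kr>\Lambda^2/\beta$.
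\item[(c)] We have $|N(\beta)-n|\le\Lambda\sigma$.
\end{itemize}
On each side of $\beta$, the process $\overline S{}_i^j(b)$ has independent centered increments in both parameters. Doob's $L^2$ inequality, applied in $b$ and then in $i$, gives $\E\sup_{i\ge a,\,b\in\mathcal W}\overline S{}_i^j(b)^2\lesssim\delta^3\omega_a^2$ for $a\le i_1$. Markov's inequality on each block, and the same argument for $\overline N$, now give (a). For (b), the expected number of points with $k>i_1$ is $\lesssim\delta^3\omega_{i_1+1}^2\le\delta$ by \eqref{E:variance}. The expected number with $kr>\Lambda^2/\beta$ is smaller than any power of $\beta$. Finally, \eqref{E:cumulants} gives $\E e^{\pm(N(\beta)-n)/\sigma}\ll1$, which implies (c).

Assume (a)--(c). At $b=\beta$, the derivatives of $\E S_i^j(b)$ and $\E N(b)$ are $-\alpha_i\sigma^2$ and $-\sigma^2$. On $\mathcal W$, their second derivatives are $O(\Lambda\beta^{-3})$ and $O(\beta^{-4})$. Hence, for $b\in\mathcal W$ and $i\le i_1$,
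\begin{align*}
N(b)&=N(\beta)+\sigma^2(\beta-b)+O(\delta\sigma),\\
S_i^j(b)&=S_i^j+\alpha_i\sigma^2(\beta-b)+O\left(\delta\omega_i+\Lambda^3\right).
\end{align*}
The first formula and (c) show that $\tau\in\mathcal W$. By (b),
\begin{equation}\label{E:deficit}
0\le n-N(\tau)\le\Lambda^2/\beta,
\end{equation}
and so $\sigma^2(\beta-\tau)=n-N(\beta)+O(\delta\sigma)$. The Cauchy--Schwarz inequality gives $\alpha_i\sigma\le\omega_i$. Since $\delta\omega_i\ge1$, the second formula now gives $|S_i^j(\tau)-Z_i^j|\lesssim\delta\omega_i$ for $i\le i_1$.

For $i>i_1$, we have $S_i^j(\tau)=S_i^j$ by (b). We also have $Z_i^j=S_i^j$, because
\[
\alpha_i|n-N(\beta)|\le\frac\Lambda\sigma\sum_{k>i_1}k\nu_k\lesssim\delta^3\omega_{i_1+1}^2\le\delta .
\]

\emph{Step 3: correcting the size.} Let $n-\Lambda^2/\beta\le n'<n'+r\le n$ with $r\le K$. Form a bipartite graph on the pairs of sizes $n'$ and $n'+r$. Join two pairs if the second arises from the first by replacing one column of $\mu^L$, of some length $k\in(K,2K]$, by a column of length $k+r$. On the two sides of the graph, the degree of a vertex is the number of $k\in(K,2K]$ for which $\mu^L$ has a column of length $k$, respectively $k+r$.

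Under $Q$, each of these counts is a sum of $K$ independent indicators, and its mean is of order $K$. By Lemma \ref{L:local} (3), both sizes have $Q$-probability of order $\sigma^{-1}$. Hoeffding's inequality then shows that, on each side, all but a proportion $O(\sigma e^{-2\Lambda^2})$ of the degrees lie within $\Lambda\sqrt K$ of this mean. So each endpoint of a uniformly random edge is within total variation distance $O(\Lambda\sqrt\beta)$ of uniform.

We can therefore couple the uniform measures on the two sizes so that the two pairs are adjacent with probability $1-O(\Lambda\sqrt\beta)$. Adjacent pairs differ only in rows $i\le3K\le i_1$, and by at most $1$ in each row. By Step 1 and \eqref{E:deficit}, a chain of $O(\Lambda^2)$ such couplings turns $S(\tau)$ into a pair $\mu$ with law $P_n$. (If \eqref{E:deficit} fails, we sample $\mu$ independently.) Together with Step 2, this proves the proposition.
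\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
Suppose that the coupling of Proposition \ref{P:strong} succeeds, and that exactly one of the events
\[
\left\{\mu_i^j\le w_i^j\text{ for all }i,j,\ \ \mu_1^L\ge\mu_1^R\right\},\qquad\left\{Z_i^j\le w_i^j\text{ for all }i,j,\ \ Z_1^L\ge Z_1^R\right\}
\]
occurs. There are two possibilities. The first is that $|\mu_1^L-\mu_1^R|\lesssim\delta\omega_1\ll\delta/\beta$. This has probability $\lesssim\delta$ by Lemma \ref{L:Poisson} (4). The second is that, for some $j$ and some block $\mathcal B$ with largest element $a$,
\begin{equation}\label{E:boundary}
\Big|\max_{i\in\mathcal B}\left(\mu_i^j-w_i^j\right)\Big|\lesssim\delta\omega_a .
\end{equation}

The event \eqref{E:boundary} involves only one of the two partitions, so by \eqref{E:transfer} we may estimate it under $Q$. Given the first $a-1$ gaps, it confines $\mu_a^j$ to an interval of length $\lesssim\delta\omega_a$. The variable $\mu_a^j$ is independent of these gaps. It is a sum of independent geometric variables, so its law is log-concave. By Theorem 1.1 of \cite{BMM}, every atom of a log-concave law on $\mathbb Z$ with variance $\omega^2$ has mass at most $2(1+4\omega^2)^{-1/2}$. As $\delta\omega_a\ge1$, the event \eqref{E:boundary} has probability $\lesssim\delta$.

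There are $O(\Lambda)$ blocks, so the probabilities of our two events differ by $\lesssim\delta$. This includes the case in which all $w_i^j$ are infinite, where both probabilities are at least $\frac12$. Taking quotients completes the proof, since $\delta\asymp n^{-1/12}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:mid}]
For $i=x/\beta+O(1)$, Riemann sums give
\[
\E Z_i^j=-\frac{\log(1-e^{-x})}\beta+O(1),\quad\beta\omega_i^2\to\frac1{e^x-1},\quad\beta^2\sigma^2\alpha_i\to\psi(x),\quad\beta^3\sigma^2\to\frac{2\pi^2}3 .
\]
Moreover,
\[
\Cov\left(S_i^j-\alpha_i|S|,\ S_{i'}^{j'}-\alpha_{i'}|S|\right)=\mathbf 1_{j=j'}\,\omega^2_{\max\{i,i'\}}-\alpha_i\alpha_{i'}\sigma^2 .
\]
The third absolute central moments of the summands of $S_i^j$ and of $|S|$ add up to $O(\beta^{-1})$ and $O(\beta^{-4})$, respectively. Lyapunov's theorem thus gives the stated limit for $Z$ without the conditioning.

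For fixed $k$, the variables $G_1^j,\dots,G_k^j$ contribute negligibly to this limit. They determine the event $Z_1^L\ge Z_1^R$ up to probability $O(k^{-1/2})$, because $\omega_{k+1}\ll\beta^{-1}k^{-1/2}$ and the atoms of $G_1^L$ have mass at most $\beta$. Letting $k\to\infty$ shows that the conditioning does not affect the limit. Now apply Theorem \ref{T:all}.
\end{proof}

\section{Moments of the peak}\label{S:moments}

In this section $m$ denotes a value of the peak. We put
\[
\ell:=\beta m,\qquad x:=e^{\Lambda-\ell},\qquad f:=xe^{-x},\qquad D:=\ell-x(\ell+1),\qquad W:=x(\ell^2+2\ell+2).
\]
We regard these as functions of $\ell$, so that $x'=-x$ and $f'=(x-1)f$. Constants may now depend on the order of the expansion.

\begin{proposition}\label{P:peak}
There are polynomials $R_k$ in $\ell$, $x$, and $\Lambda$ such that, for all integers $J,a\ge0$,
\[
\sum_{m\ge1}(1+\ell)^a\left|\mathbf P_n(\PK=m)-\beta f\sum_{k=0}^J\beta^kR_k\right|\ll\beta^{J+1}\Lambda^C .
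\]
We have $R_0=1$ and $R_1=\frac x2-\frac{x^2}8-\frac14+\frac3{4\pi^2}(5D-D^2+W)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:Poisson} (1), $Q(\mu_1^L\le m)\le e^{1-x/8}$. Also $Q(\mu_1^L\ge m)\le\sum_{k\ge m}q^k\ll x$. By \eqref{E:transfer} and the bound $\PK\le n$, the values of $m$ outside the range $e^{-\Lambda^2}\le x\le\Lambda^2$ therefore contribute less than any power of $\beta$. We assume from now on that $m$ lies in this range, so that $m>2K$ and $\ell\ll\Lambda^2$.

The number of unimodal sequences of size $n$ with peak $m$ is
\[
u_m(n)=\frac1{2\pi}\int_{-\pi}^\pi e^{(n-m)z}\prod_{k\le m}\left(1-e^{-kz}\right)^{-2}d\theta,\qquad z=\beta+\ii\theta .
\]
By Lemma \ref{L:local} (1), for $|\theta|>\Lambda\beta^{3/2}$ the modulus of the integrand is at most $e^{-c\Lambda^2}$ times its value at $\theta=0$. This range is negligible. In the remaining range, write $z=\beta(1+w)$ with $w=\ii\sqrt\beta\,u$ and $|u|\le\Lambda$. The transformation law of the Dedekind eta function gives
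\[
\prod_{k\ge1}\left(1-e^{-kz}\right)^{-2}=\frac z{2\pi}\exp\left(\frac{\pi^2}{3z}-\frac z{12}\right)\left(1+O\left(e^{-c/\beta}\right)\right).
\]
We have $n=\frac{\pi^2}{3\beta^2}$ and $e^{-mz}=\frac{\beta x}2e^{-\ell w}$. So, up to a factor that depends only on $n$, the integrand is $f\,e^{-\pi^2u^2/3}\,e^{\Omega}\,(1+O(e^{-c/\beta}))$, where
\[
\Omega:=\log(1+w)-\frac{\pi^2w^3}{3\beta(1+w)}-\frac{\beta w}{12}-\ell w+x-2\sum_{k\ge1}\frac{(\beta x/2)^ke^{-k\ell w}}{k\left(e^{k\beta(1+w)}-1\right)} .
\]

The terms with $k>J+2$ contribute $O(\beta^{J+2}\Lambda^C)$. Taylor expansion of the remaining terms writes $\Omega$ as a series in positive powers of $\sqrt\beta$. The coefficient of $\beta^{k/2}$ is a real polynomial in $\ii u$, $\ell$, and $x$, and its parity in $u$ is that of $k$. Each remainder is bounded by the first omitted power of $\sqrt\beta$ times $\Lambda^C$. We exponentiate and integrate against $e^{-\pi^2u^2/3}$. The odd powers of $\sqrt\beta$ drop out, and we obtain
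\begin{equation}\label{E:um}
u_m(n)=C_n\,\beta f\left(1+\sum_{k=1}^J\beta^k\widetilde R_k(\ell,x)+O\left(\beta^{J+1}\Lambda^C\right)\right),
\end{equation}
where the $\widetilde R_k$ are polynomials and $C_n$ does not depend on $m$.

We now compute $\widetilde R_1$. Up to $O(\beta^{3/2}\Lambda^C)$, and up to terms of order $\beta$ that do not involve $m$,
\[
\Omega=(1-D)w-\frac{\pi^2w^3}{3\beta}-\frac{Ww^2}2+\beta\left(\frac x2-\frac{x^2}8\right).
\]
The Gaussian averages of $w^2$ and $w^4$ are $-\frac{3\beta}{2\pi^2}$ and $\frac{27\beta^2}{4\pi^4}$. Hence, up to an additive constant,
\[
\widetilde R_1=\frac x2-\frac{x^2}8-\frac3{4\pi^2}\left(D^2-2D-W\right)+\frac{9D}{4\pi^2}.
\]
Thus $\widetilde R_1-R_1$ is constant. The identities $Df=-((\ell+1)f)'$ and $(D^2-W)f=((\ell+1)^2f'-f)'$ give
\begin{equation}\label{E:Theta}
fR_1=\Theta',\qquad\Theta:=f\cdot\left(\frac{2-x}8-\frac3{4\pi^2}\left((\ell+1)^2(x-1)+5\ell+4\right)\right).
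\end{equation}
In particular $\int_\R fR_1\,d\ell=0$.

For every polynomial $R$ and every $M$, Poisson summation gives
\begin{equation}\label{E:summation}
\sum_{m\ge1}\beta fR(\ell,x)=\int_0^\infty R(\Lambda-\log x,x)e^{-x}\,dx+O(\beta^M),
\end{equation}
and the integral is a polynomial in $\Lambda$. Dividing \eqref{E:um} by its sum over $m$ now proves the proposition. The division removes the constant $\widetilde R_1-R_1$, because $\int_\R fR_1\,d\ell=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:peak}]
Since $g_0(m)=\ell-\Lambda$, the expansions of the moments follow from Proposition \ref{P:peak} and \eqref{E:summation}. For the mean, take $J=1$. By \eqref{E:Theta} and integration by parts,
\[
\mathbf E_n(\PK)=\frac1\beta\int_\R\ell f\,d\ell-\int_\R\Theta\,d\ell+O(\beta\Lambda^C).
\]
We have $\int f\,d\ell=\int xf\,d\ell=1$ and $\int\ell f\,d\ell=\Lambda+\gamma$. Also
\[
\int_\R(\ell+1)^2(x-1)f\,d\ell=\int_\R(\ell+1)^2f'\,d\ell=-2(\Lambda+\gamma+1).
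\]
Therefore
\[
-\int_\R\Theta\,d\ell=-\frac18+\frac3{4\pi^2}\left(3(\Lambda+\gamma)+2\right),
\]
which gives the stated formula.

Finally, sum Proposition \ref{P:peak} over the $m$ with $g_0(m)\le v$, and use \eqref{E:Theta}. With $x=e^{-v}$, we obtain uniformly in $v$
\[
\mathbf P_n\left(g_0(\PK)\le v\right)=e^{-x}-\frac{3\beta\Lambda^2}{4\pi^2}\,x(x-1)e^{-x}+O(\beta\Lambda).
\]
The maximum of $|x(x-1)e^{-x}|$ on $(0,\infty)$ is attained at $x=\frac{3+\sqrt5}2$, where $x(x-1)=2+\sqrt5$. Since $\frac{3\beta\Lambda^2}{4\pi^2}\sim\frac{\sqrt3\log^2n}{16\pi\sqrt n}$, the formula for $\Delta_n(0)$ follows.
\end{proof}

\end{document}
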